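\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dA}{\dot{A}}
\newcommand{\dB}{\dot{B}}
\newcommand{\dF}{\dot{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Homogeneous algebras via a pointwise inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Besov spaces; Triebel--Lizorkin spaces; fractional Leibniz rule;
heat semigroup; sums of squares of vector fields.}
\subjclass[2020]{46E35, 58J35, 43A85}

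\begin{abstract}
We give a short proof of Bruno's Leibniz rule, and hence of the algebra
property, for the homogeneous Besov and Triebel--Lizorkin spaces of a sum of
squares of vector fields with Gaussian heat kernel bounds. We regularize the
two factors and differentiate their product in time. This yields a pointwise
inequality from which the theorem follows for both scales and all positive
regularities at once. All endpoints are retained, and one restriction on the
exponents is removed.
\end{abstract}

\maketitle

\section{Introduction}

Nonlinear equations call for estimates on the regularity of a product. In
homogeneous Besov and Triebel--Lizorkin spaces these take the form of a
fractional Leibniz rule
\begin{equation}\label{leibniz}
\|[fg]\|_{\dA^{p,q}_\alpha}\lesssim
\|[f]\|_{\dA^{p_1,q}_\alpha}\|g\|_{p_2}
+\|f\|_{p_3}\|[g]\|_{\dA^{p_4,q}_\alpha},
\end{equation}
where $\dA$ is either $\dB$ or $\dF$ and brackets denote classes modulo
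polynomials. The rule implies that $L^\infty\cap\dA^{p,q}_\alpha$ is an
algebra. Beyond Euclidean space, results of this kind were obtained for Sobolev
spaces in~\cite{CRTN,BBR,BCF}, and for Besov and Triebel--Lizorkin spaces on
Lie groups in~\cite{GS,Fe,BPV}; see~\cite{BGG,Calzi} for recent developments.
Bruno~\cite[Theorem 5.9]{Bruno} proved~\eqref{leibniz} for all $\alpha>0$ on a
doubling manifold, for the spaces defined by a sum of squares
$\Ls=-\sum X_j^2$ with Gaussian bounds on the heat kernel and its derivatives.
Our aim is to give an elementary proof of that theorem.

The argument in~\cite{Bruno}, which follows the same scheme
as~\cite{Fe,BPV,Calzi}, splits $fg$ into three paraproducts. In the third one
the derivatives are shared between the factors, so that in general neither
factor carries the operator which defines the norm. To handle it one proves
Calder\'on formulae in the space of distributions, shows that the norm does not
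depend on the order of that operator, discretizes the norm, bounds arbitrary
derivatives of $\e^{-t\Ls}f$ by norms of intermediate regularity, and
interpolates these. A different route is due to Bui~\cite{Bui}. It gives much
more general weighted estimates for bilinear spectral multipliers, stated for
test functions and with Hardy norms in place of Lebesgue norms. It relies on
multivariate functional calculus and on the Littlewood--Paley theory of $\Ls$.

None of these tools is needed for~\eqref{leibniz}. The norm is defined by
$Q_t=(t\Ls)^m\e^{-t\Ls}$, with $m=[\alpha/2]+1$. Let $P_t$ be the
approximation of the identity for which $t\partial_tP_t=-Q_t/(m-1)!$, and put
$U_t=P_tf\cdot P_tg$. Each term of $t\partial_tU_t$ contains $Q_tf$ or $Q_tg$,
and applying $(t\Ls)^m$ does not change the pointwise bound for such a term.
Integration in $t$ then controls both terms on the right of
\[
Q_s(fg)=Q_s(fg-U_s)+\e^{-s\Ls}(s\Ls)^mU_s ,
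\]
and the inequalities of Hardy and H\"older, together with the maximal theorem,
finish the proof. The assumption $1/p_2+1/p_3\leq1$ of~\cite{Bruno} is never
used, so we drop it.

The ingredients have a history. The idea of differentiating $P_tf\cdot P_tg$
is taken from Bernicot, Coulhon and Frey~\cite[Section 3]{BCF}, who used it to
write $fg$ as a sum of two paraproducts and to treat Sobolev spaces of order
$\alpha\in(0,1)$ under much weaker hypotheses. Splitting at time $s$ and
applying Hardy's inequality is the trace method of
J.-L.~Lions~\cite[Section 3.12]{BL}. On $\R^n$, the principle that derivative
bounds can replace frequency localization when $\alpha>0$ underlies Meyer's
proof of the composition theorem~\cite{Meyer}; for the use of traces in
nonlinear estimates see~\cite{MR}. The bound that we draw from the classical
Leibniz rule is akin to hypothesis (A3) of~\cite{Bui}. Our contribution is to
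observe that, once combined, these ideas give the whole of Bruno's theorem
directly from the definition of the norms.

\smallskip

After fixing hypotheses and notation, we collect in Section~\ref{sec:heat} the
standard facts about the semigroup, with proofs. Section~\ref{sec:spaces}
recalls the definition of the spaces and disposes of the polynomials. The
pointwise inequality and the main result, Theorem~\ref{thm:main}, are proved in
Section~\ref{sec:algebras}. Section~\ref{sec:examples} concerns examples.

\subsection{The setting}
We work in the framework of~\cite[Sections 1.1 and 5]{Bruno}, and list only the
hypotheses that we use. Let $M$ be a second countable smooth manifold, with a
distance $d$ inducing its topology and a positive Radon measure $\mu$. The
volumes $V(x,r)=\mu(B(x,r))$ satisfy the noncollapsing and doubling conditions
\[
\inf_{x\in M}V(x,1)>0,\qquad V(x,2r)\leq C\,V(x,r)<\infty
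\quad(x\in M,\ r>0).
\]
Fix $x_0\in M$, and call a function \emph{rapidly decreasing} if it is
$O((1+d(\cdot,x_0))^{-n})$ for every $n$. Let $X_1,\dots,X_\kappa$ be smooth
vector fields. For a possibly empty word $I=(i_1,\dots,i_k)$ we write
$X_I=X_{i_1}\cdots X_{i_k}$ and $|I|=k$.

We are given a non-negative self-adjoint operator $\Ls$ on $L^2(\mu)$ which is
the sum of squares
\begin{equation}\label{sos}
\Ls\phi=-\sum_{j=1}^\kappa X_j^2\phi .
\end{equation}
As in~\cite{Bruno}, this is understood to apply to every smooth $\phi$ such
that all the $X_I\phi$ are rapidly decreasing; in particular, such functions
lie in the domain of $\Ls$ (see also Remark~\ref{rem:domain}). The semigroup
$T_t=\e^{-t\Ls}$ satisfies $T_t1=1$ and has a symmetric kernel $H_t(x,y)$,
smooth in $(t,x,y)$. Setting
\[
G^b_t(x,y)=\frac{\e^{-b\,d(x,y)^2/t}}{(V(x,\sqrt t)\,V(y,\sqrt t))^{1/2}},
\]
we assume that there are positive constants $C,b_0,C_I,b_I$ such that
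\begin{equation}\label{gauss}
H_t\geq C^{-1}G_t^{b_0},\qquad
|(X_I)_xH_t|\leq C_I\,t^{-|I|/2}\,G^{b_I}_t
\end{equation}
for all $t>0$ and all words $I$, including the empty one. Since $H_t$ is
positive, symmetric and of integral one, $T_t$ is a contraction on $L^p$ for
$1\leq p\leq\infty$.

\subsection{Notation}
Functions are real valued, and $\|\cdot\|_p$ is the norm of $L^p=L^p(\mu)$. The
two scales of spaces are treated together. For $p,q\in[1,\infty]$ and a
measurable function $F_t(x)$ on $(0,\infty)\times M$, we set
\[
\|F_t\|_{p,q}=
\begin{cases}
\big\|\,\|F_t\|_p\,\big\|_{L^q(dt/t)} & \text{in the case }\dA=\dB,\\[3pt]
\big\|\,\|F_t\|_{L^q(dt/t)}\,\big\|_p & \text{in the case }\dA=\dF.
\end{cases}
\]
Both norms are invariant under dilations of $t$. Throughout, $\alpha>0$ is
fixed, $m=[\alpha/2]+1$ is the least integer larger than $\alpha/2$, and
\[
Q_t=(t\Ls)^mT_t,\qquad P_t=\sum_{k=0}^{m-1}\frac{1}{k!}(t\Ls)^kT_t .
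\]
Constants implicit in $\lesssim$ depend only on the setting and on the indices.

We use three classical results. On a doubling space, the Hardy--Littlewood
maximal operator is bounded on $L^r$ for $1<r\leq\infty$, and almost every
point is a Lebesgue point of a locally integrable
function~\cite[Chapters 1 and 2]{Heinonen}. Finally, for $F\geq0$ the norm
$\|F_t\|_{p,q}$ is the supremum of $\iint F_tE_t\,d\mu\,dt/t$ over all $E\geq0$
with $\|E_t\|_{p',q'}\leq1$, where primes denote conjugate
exponents~\cite{BP}.

\section{The heat semigroup}\label{sec:heat}

Let $f\in L^1+L^\infty$, a space which contains every $L^r$,
$1\leq r\leq\infty$. For $(t,x)$ in a compact set, $G_t^b(x,y)$ is at most a
multiple of $\e^{-\epsilon d(x_0,y)^2}$ for some $\epsilon>0$, and this
function of $y$ is bounded and integrable. Moreover
$\partial_tH_t=-\Ls_xH_t$. Hence $T_tf(x)$ can be differentiated under the
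integral sign any number of times, in $t$ and along the integral curves of the
$X_j$. On the functions so obtained, and on their products, $\Ls$ denotes the
differential operator in~\eqref{sos}. From $\partial_tT_tf=-\Ls T_tf$ and the
semigroup law we get
\begin{equation}\label{PQ}
t\partial_tP_tf=-\frac{1}{(m-1)!}\,Q_tf,\qquad Q_tf=2^m\,T_{t/2}Q_{t/2}f .
\end{equation}
Splitting $M$ into dyadic annuli around $x$, and using~\eqref{gauss} and
doubling, we also get
\begin{equation}\label{annuli}
T_t|f|(x)\lesssim\sum_{j\geq0}\frac{\e^{-2^j}}{V(x,2^j\sqrt t)}
\int_{B(x,2^j\sqrt t)}|f|\,d\mu .
\end{equation}

The first lemma restates~\eqref{gauss} in terms of the semigroup, in the manner
of~\cite[Lemmas 2.5 and 5.1]{Bruno}.

\begin{lemma}\label{lem:pointwise}
There is $c\geq1$ such that, for $f\in L^1+L^\infty$, $t>0$ and $|I|\leq2m$:
\begin{itemize}
\item[\emph{(1)}] $|X_IP_tf|\lesssim t^{-|I|/2}\,T_{ct}|f|$ and
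$|X_IQ_tf|\lesssim t^{-|I|/2}\,T_{ct}|Q_{t/2}f|$;
\item[\emph{(2)}] $|T_tf|+|Q_tf|\lesssim T_{ct}|f|$, and $\sup_M T_{ct}|f|$ is
finite and nonincreasing in $t$;
\item[\emph{(3)}] $P_tf\to f$ almost everywhere as $t\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $c\geq1$ with $c\geq b_0/b_J$ whenever $|J|\leq4m$. By doubling,
$G^{b_J}_t+G^{b_J}_{t/2}\lesssim G^{b_0}_{ct}\lesssim H_{ct}$, so that
\[
|X_JT_tf|+|X_JT_{t/2}f|\lesssim t^{-|J|/2}\,T_{ct}|f|,\qquad |J|\leq4m .
\]
As $\Ls^k$ is a sum of terms $\pm X_J$ with $|J|=2k$, this and the second
identity in~\eqref{PQ} give the inequalities in (1) and (2). Each kernel $H_t$
is bounded, by noncollapsing and doubling, and $T_t$ is a contraction on
$L^\infty$. This gives the rest of (2).

Since $P_t1=1$, part (1) yields
$|P_tf(x)-f(x)|\lesssim T_{ct}(|f-f(x)|)(x)$. If $x$ is a Lebesgue point, the
mean of $|f-f(x)|$ over $B(x,r)$ is bounded in $r$ and tends to $0$ with $r$.
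Thus (3) follows from~\eqref{annuli}.
\end{proof}

The constant $c$ is fixed from now on. The next lemma contains the only step at
which the two scales differ. Its part (2) is an inequality of Stein's
type~\cite{Stein}, proved by the usual duality argument;
compare~\cite[Proposition 2.7]{Bruno} and, on Lie groups,~\cite{BCP}. Part (3)
is Hardy's inequality.

\begin{lemma}\label{lem:norms}
Let $p,q,r\in[1,\infty]$, with $1<p<\infty$ and $r>1$ if $\dA=\dF$. For
measurable $g$ and $F\geq0$,
\begin{itemize}
\item[\emph{(1)}] $\|T_{ct}|g|\,\|_{r,\infty}\lesssim\|g\|_r$;
\item[\emph{(2)}] $\|T_{ct}F_t\|_{p,q}\lesssim\|F_t\|_{p,q}$;
\item[\emph{(3)}] $\displaystyle
\Big\|s^{-\alpha/2}\int_0^\infty\min\{1,(s/t)^m\}\,F_t\,\frac{dt}{t}\Big\|_{p,q}
\lesssim\|t^{-\alpha/2}F_t\|_{p,q}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\dA=\dB$, then (1) and (2) hold because $T_t$ is a contraction. Let
$\dA=\dF$. Then (1) follows from~\eqref{annuli} and the maximal theorem. To
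prove (2), assume first that $q\leq p$, so that $(p/q)'>1$, and take $w\geq0$
of norm one in $L^{(p/q)'}$. Jensen's inequality, the symmetry of $T_{ct}$,
H\"older's inequality and (1) give
\begin{align*}
\int_M\int_0^\infty(T_{ct}F_t)^q\,w\,\frac{dt}{t}\,d\mu
&\leq\int_M\int_0^\infty F_t^q\;T_{ct}w\,\frac{dt}{t}\,d\mu\\
&\leq\|F_t\|_{p,q}^q\,\big\|\sup_{t>0}T_{ct}w\big\|_{(p/q)'}
\lesssim\|F_t\|_{p,q}^q .
\end{align*}
The supremum over $w$ gives (2). If $q>p$, then $q'<p'$, and (2) follows from
the previous case by duality, because $F_t\mapsto T_{ct}F_t$ is symmetric.

In (3), substitute $t=su$. By Minkowski's inequality and dilation invariance,
the left side is at most
\[
\|t^{-\alpha/2}F_t\|_{p,q}\int_0^\infty u^{\alpha/2}\min\{1,u^{-m}\}\,\frac{du}{u},
\]
and the integral converges because $0<\alpha/2<m$.
\end{proof}

\section{Polynomials and the spaces $\dB$ and $\dF$}\label{sec:spaces}

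Following~\cite{KP,GKKP,Bruno}, let $\Ss$ be the space of the functions $\phi$
which lie in the domain of every power of $\Ls$ and for which all the seminorms
\[
N_n(\phi)=\max_{0\leq k\leq n}\|(1+d(\cdot,x_0))^n\Ls^k\phi\|_\infty
\]
are finite. By doubling, $\Ss$ embeds in $L^1\cap L^\infty$, so functions in
$L^1+L^\infty$ define elements of the dual $\Ss'$. By~\eqref{annuli} and the
triangle inequality, $N_n(T_t\phi)\lesssim(1+\sqrt t)^nN_n(\phi)$. Thus $\Ls$
and $T_t$ act on $\Ss$, and on $\Ss'$ by transposition. The same bound shows
that
\[
T_{t+h}\phi-T_t\phi+hT_t\Ls\phi=\int_t^{t+h}(t+h-u)\,T_u\Ls^2\phi\,du
\]
is $O(h^2)$ in every seminorm as $h\to0$. Therefore
\begin{equation}\label{weakheat}
\frac{d}{dt}\langle T_t\sigma,\phi\rangle=-\langle T_t\Ls\sigma,\phi\rangle,
\qquad\sigma\in\Ss',\ \phi\in\Ss,\ t>0 .
\end{equation}
The space $\Ps$ of \emph{polynomials} consists of the $\rho\in\Ss'$ annihilated
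by some power of $\Ls$. For every $f\in\Ss'$, the distribution $Q_tf$ is a
continuous function of polynomial growth~\cite[Proposition 3.2]{GKKP}. We need
this fact only to state the following definition, which is that
of~\cite{Bruno}.

\begin{definition}
For $p,q\in[1,\infty]$, the space $\dA^{p,q}_\alpha$ consists of the classes
$[f]\in\Ss'/\Ps$ such that
\[
\|[f]\|_{\dA^{p,q}_\alpha}=\inf_{\rho\in\Ps}\|t^{-\alpha/2}Q_t(f+\rho)\|_{p,q}<\infty .
\]
The space $L^r\cap\dA^{p,q}_\alpha$ consists of the $f\in L^r$ with
$[f]\in\dA^{p,q}_\alpha$, and has the norm
$\|f\|_r+\|[f]\|_{\dA^{p,q}_\alpha}$.
\end{definition}

For functions, the infimum can be ignored. The reason, as
in~\cite[Lemma 5.4]{Bruno}, is that $T_t\rho$ is a polynomial in $t$.

\begin{lemma}\label{lem:poly}
If $f\in L^1+L^\infty$ and $p,q\in[1,\infty]$, then
$\|[f]\|_{\dA^{p,q}_\alpha}=\|t^{-\alpha/2}Q_tf\|_{p,q}$.
\end{lemma}

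\begin{proof}
Let $\rho\in\Ps$ satisfy $\|t^{-\alpha/2}Q_t(f+\rho)\|_{p,q}<\infty$. It
suffices to show that $Q_t\rho=0$ for all $t>0$. Fix $\phi\in\Ss$.
By~\eqref{weakheat}, some derivative of
$\pi(t)=\langle T_t\Ls^m\rho,\phi\rangle$ vanishes identically, so $\pi$ is a
polynomial. Now
\[
t^{m-\alpha/2}\pi(t)=t^{-\alpha/2}\langle Q_t(f+\rho),\phi\rangle
-t^{-\alpha/2}\langle Q_tf,\phi\rangle .
\]
The first term on the right is in $L^q(dt/t)$ by the inequalities of Minkowski
and H\"older, since $\phi\in L^{p'}$. The second is $O(t^{-\alpha/2})$ for
$t\geq1$ by Lemma~\ref{lem:pointwise}(2), since $\phi\in L^1$. Hence
$t^{m-\alpha/2}\pi(t)$ belongs to $L^q((1,\infty),dt/t)$. As $m>\alpha/2$, this
forces $\pi=0$.
\end{proof}

\section{Besov and Triebel--Lizorkin algebras}\label{sec:algebras}

Given $f,g\in L^1+L^\infty$, we consider the bounded functions
$U_t=P_tf\cdot P_tg$ and the majorants
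\begin{align*}
W_t&=T_{ct}|Q_{t/2}f|\cdot T_{ct}|g|+T_{ct}|f|\cdot T_{ct}|Q_{t/2}g|,\\
R_s&=\int_0^\infty\min\{1,(s/t)^m\}\,W_t\,\frac{dt}{t}.
\end{align*}
The function $R_s$ controls both the distance from $U_s$ to $fg$ and the
smoothness of $U_s$.

\begin{proposition}\label{prop:key}
Let $f,g\in L^1+L^\infty$ and $s>0$. Then, almost everywhere,
\begin{equation}\label{key}
|fg-U_s|+|(s\Ls)^mU_s|\lesssim R_s
\end{equation}
and
\begin{equation}\label{commute}
Q_sU_s=T_s(s\Ls)^mU_s .
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{PQ},
\[
-(m-1)!\;t\partial_tU_t=Q_tf\cdot P_tg+P_tf\cdot Q_tg .
\]
By the Leibniz rule for vector fields, $\Ls^m(uv)$ is a finite sum of terms
$\pm X_Iu\cdot X_Jv$ with $|I|+|J|=2m$. Therefore Lemma~\ref{lem:pointwise}(1)
gives
\[
|t\partial_tU_t|\lesssim W_t,\qquad
|t\partial_t\Ls^mU_t|\lesssim t^{-m}W_t,\qquad
|\Ls^mU_t|\lesssim t^{-m}\,T_{ct}|f|\cdot T_{ct}|g| .
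\]
By Lemma~\ref{lem:pointwise}(3), $U_t\to fg$ almost everywhere as $t\to0$. By
the third estimate and Lemma~\ref{lem:pointwise}(2), $\Ls^mU_t\to0$ as
$t\to\infty$. Integrating the first estimate over $(0,s)$ and the second over
$(s,\infty)$, we obtain
\[
|fg-U_s|\lesssim\int_0^sW_t\,\frac{dt}{t},\qquad
|\Ls^mU_s|\lesssim\int_s^\infty t^{-m}\,W_t\,\frac{dt}{t},
\]
which is~\eqref{key}.

If $f$ and $g$ vanish outside a compact set, then $U_s$ is smooth, and all the
$X_IU_s$ are rapidly decreasing by~\eqref{gauss}. By~\eqref{sos}, $U_s$ is then
in the domain of the self-adjoint operator $\Ls^m$, which commutes with $T_s$,
and~\eqref{commute} follows. In general, let compact sets $K_n$ increase to
$M$, and define $U^n_s$ by means of $f\one_{K_n}$ and $g\one_{K_n}$. For
$|I|\leq2m$, Lemma~\ref{lem:pointwise} applied to $f-f\one_{K_n}$ shows that
$X_IP_s(f\one_{K_n})\to X_IP_sf$ pointwise and boundedly, and likewise for $g$.
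Hence $U_s^n\to U_s$ and $\Ls^mU_s^n\to\Ls^mU_s$ in the same sense. The kernels
of $Q_s$ and $T_s$ are integrable in $y$, so~\eqref{commute} passes to the
limit.
\end{proof}

The main result now follows by taking norms.

\begin{theorem}\label{thm:main}
Let $\alpha>0$ and $q,p,p_1,p_2,p_3,p_4\in[1,\infty]$, with
\[
\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}.
\]
Assume that either
\begin{itemize}
\item[\emph{(i)}] $\dA=\dB$, or
\item[\emph{(ii)}] $\dA=\dF$, $p,p_1,p_4\in(1,\infty)$ and
$p_2,p_3\in(1,\infty]$.
\end{itemize}
If $f\in L^{p_3}\cap\dA^{p_1,q}_\alpha$ and
$g\in L^{p_2}\cap\dA^{p_4,q}_\alpha$, then $fg\in L^1+L^\infty$ and
\[
\|[fg]\|_{\dA^{p,q}_\alpha}\lesssim
\|[f]\|_{\dA^{p_1,q}_\alpha}\|g\|_{p_2}
+\|f\|_{p_3}\|[g]\|_{\dA^{p_4,q}_\alpha}.
\]
Consequently $L^\infty\cap\dB^{p,q}_\alpha$ is an algebra for the pointwise
product if $1\leq p\leq\infty$, and so is $L^\infty\cap\dF^{p,q}_\alpha$ if
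$1<p<\infty$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the right side of the asserted inequality. By
Lemma~\ref{lem:norms}(3) and H\"older's inequality,
\begin{align*}
\|s^{-\alpha/2}R_s\|_{p,q}\lesssim\|t^{-\alpha/2}W_t\|_{p,q}
&\leq\big\|t^{-\alpha/2}T_{ct}|Q_{t/2}f|\big\|_{p_1,q}\,
\big\|T_{ct}|g|\big\|_{p_2,\infty}\\
&\quad+\big\|T_{ct}|f|\big\|_{p_3,\infty}\,
\big\|t^{-\alpha/2}T_{ct}|Q_{t/2}g|\big\|_{p_4,q}.
\end{align*}
Parts (1) and (2) of Lemma~\ref{lem:norms} remove $T_{ct}$ from the four
factors. After replacing $t$ by $2t$, Lemma~\ref{lem:poly} gives
\begin{equation}\label{Rbound}
\|s^{-\alpha/2}R_s\|_{p,q}\lesssim\Lambda .
\end{equation}
Since $R_s$ is nondecreasing in $s$, this implies $R_1\in L^p$. Thus
$fg-U_1\in L^p$ by~\eqref{key}, and $fg\in L^p+L^\infty\subseteq L^1+L^\infty$.

Now~\eqref{commute}, Lemma~\ref{lem:pointwise}(2) and~\eqref{key} yield
\[
|Q_s(fg)|\leq|Q_s(fg-U_s)|+|T_s(s\Ls)^mU_s|\lesssim T_{cs}R_s .
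\]
Hence, by Lemma~\ref{lem:norms}(2) and~\eqref{Rbound},
\[
\|[fg]\|_{\dA^{p,q}_\alpha}\lesssim\|s^{-\alpha/2}T_{cs}R_s\|_{p,q}
\lesssim\|s^{-\alpha/2}R_s\|_{p,q}\lesssim\Lambda .
\]
For the last assertion, take $p_1=p_4=p$ and $p_2=p_3=\infty$.
\end{proof}

\section{Examples}\label{sec:examples}

Theorem~\ref{thm:main} applies to the two models considered in~\cite{Bruno}.
The first is the sub-Laplacian of a H\"ormander system of left-invariant vector
fields on a connected, simply connected nilpotent Lie group, for
which~\eqref{gauss} is contained in~\cite[Theorems IV.4.2 and IV.4.3]{VSCC}.
The second is the Grushin operator $-\Delta_{x'}-|x'|^2\partial_{x''}^2$ on
$\R^n\times\R$, for which~\eqref{gauss} is verified
in~\cite[Section 8.2]{Bruno}. In both, closed balls are compact, and then the
class of functions on which~\eqref{sos} is required makes no difference.

\begin{remark}\label{rem:domain}
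Suppose that closed balls are compact, and that~\eqref{sos} is only known on
$C_c^\infty(M)$. Take $\eta\in C^\infty(\R)$ equal to $0$ near $0$ and to $1$
near $1$, and set $\chi_n=\eta(T_1\one_{B(x_0,n)})$. By~\eqref{gauss},
$\chi_n\in C_c^\infty(M)$ and each $X_I\chi_n$ is bounded uniformly in $n$.
Since $T_11=1$, we have $\chi_n=1$ near any given point when $n$ is large. If
$\phi$ is smooth and all the $X_I\phi$ are rapidly decreasing, dominated
convergence gives $\chi_n\phi\to\phi$ and
$\Ls(\chi_n\phi)\to-\sum_jX_j^2\phi$ in $L^2$. As $\Ls$ is closed, $\phi$
belongs to its domain and satisfies~\eqref{sos}.
\end{remark}

\end{document}
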